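\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}

\title[Finite predictability for the EDQNM closure]{Finite predictability time for the EDQNM closure of 3D turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Leith--Kraichnan equation for the error between two realizations of forced, stationary, isotropic 3D turbulence, in the eddy-damped quasi-normal Markovian (EDQNM) closure with Kolmogorov eddy damping. We prove Lorenz's finite predictability conjecture for this closure. As the viscosity $\nu$ tends to zero, a vanishing initial error, of size $\exp(-o(\nu^{-1/2}))$ below the Kolmogorov wavenumber, has energy of order $t$ at each time $t\le1$, and it reaches the wavenumber $k$ in a time of order $k^{-2/3}$.

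We also prove that the Lyapunov exponent is of order $\nu^{-1/2}$, that the error spectrum is asymptotically independent of the initial error, and that errors are not amplified in high dimension. The closure had previously been studied, on these questions, by numerical and dimensional arguments.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns two statistically stationary, isotropic flows in three dimensions, driven by the same force. They have a common energy spectrum $E(k)$ and a cross-spectrum $W(t,k)$, and $\Delta=E-W$ is called the error spectrum. In the EDQNM closure these spectra satisfy
\begin{align}
2\nu k^2E(k)&=\iint\theta\,\frac{xy+z^3}{q}\,E(q)\big[k^2E(p)-p^2E(k)\big]\rd p\rd q+F(k),\label{eq:E}\\
(\partial_t+2\nu k^2)\Delta(k)&=\iint\theta\,\frac{xy+z^3}{q}\big[k^2\big(E(p)E(q)-W(p)W(q)\big)\label{eq:Delta}\\
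&\hspace{42mm}-p^2E(q)\Delta(k)\big]\rd p\rd q.\nonumber
\end{align}
The wavenumbers $k,p,q\ge1$ are the sides of a triangle, $x,y,z$ are the cosines of the opposite angles, and $F$ is the spectrum of the energy input. The triad relaxation time is
\begin{equation}\label{eq:theta}
\theta=\frac1{\mu_k+\mu_p+\mu_q},\qquad \mu_k=k^{2/3}+\nu k^2 .
\end{equation}
The zero error solves \eqref{eq:Delta}. We show that, as $\nu\to0$, errors tending to zero leave this solution immediately and reach the largest scales in a time of order one.

\textbf{Background.} In 1969 Lorenz \cite{Lo} proposed that a flow with a $k^{-5/3}$ spectrum has a finite range of predictability. An error at small scales should invade each larger scale in one turnover time, and the turnover times have a finite sum. Reducing the initial error would then not extend the forecast, in contrast with ordinary chaos. The phenomenon is now known as the real butterfly effect \cite{PDS}, or Eulerian spontaneous stochasticity \cite{BMEG}; see \cite{EG,V} for recent accounts.

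Lorenz's evidence was the numerical solution of a statistical closure. Kraichnan \cite{Kr}, Leith \cite{Le}, and Leith and Kraichnan \cite{LK} formulated nonlinear closure equations for the error. The computations in \cite{LK} show a self-similar inverse cascade, with error energy proportional to $t$. Equation \eqref{eq:Delta} is the version of these equations in Orszag's EDQNM closure \cite{Or}; see M\'etais and Lesieur \cite{ML}, the book \cite{Les}, and \cite[Section 3.1]{CAHB}. Ruelle \cite{Ru} predicted that infinitesimal errors grow at a rate of order $\nu^{-1/2}$. Direct simulations \cite{BM,BH} show the linear growth, and a Lyapunov exponent scaling close to Ruelle's.

These predictions cannot follow from scaling alone. Clark, Armua, Ho and Berera \cite{CAHB} solved the EDQNM equations numerically in dimension $d$. They found that errors stop growing above $d\approx5.9$, although the turnover times scale in the same way for every $d$.

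Rigorous results are available for other models. The splitting of trajectories in the Kraichnan model, found in \cite{BGK}, was proved by Le Jan and Raimond \cite{LJR}. Mailybaev and Raibekas \cite{MR1,MR2} proved spontaneous stochasticity for discrete dynamics on scale-invariant lattices. Bardos, Penel, Frisch and Sulem \cite{BPFS} studied the regularity of solutions for a Markovian closure of the Burgers equation. We know of no earlier proof of finite predictability, or of Ruelle's law, for a triadic closure of the Navier--Stokes equations.

\textbf{The main results.} Let $k_\nu=\nu^{-3/4}$ be the Kolmogorov wavenumber and let $\delta$ be the initial error energy in $[1,k_\nu]$.

\begin{theorem}[Informal statement, see Theorem \ref{thm:main}]
Let $E$ be any solution to \eqref{eq:E}. After a delay of order $\sqrt\nu\log(1/(\nu\delta))$, the error satisfies
\[
\Delta(t,k)\gtrsim\min\{k^{-5/3},t^{17/2}k^4\},\qquad 1\le k\le k_\nu,
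\]
uniformly in $\nu$ and $\delta$. If the initial error energy is at most $t$, the error energy at time $t$ is of order $\min\{t,1\}$. The two flows are almost uncorrelated at wavenumbers $k\gg\max\{1,t^{-3/2}\}$.
\end{theorem}

\begin{theorem}[Informal statement, see Theorems \ref{thm:lyap}, \ref{thm:univ} and \ref{thm:dim}]
The Lyapunov exponent is of order $\nu^{-1/2}$. Two uniformly small initial errors with a short delay give almost the same error spectrum, at all times. In high dimension, small errors stay small at every fixed scale.
\end{theorem}

\begin{remark}
These are theorems on the closure, and we make no claim on the Navier--Stokes equations. The damping \eqref{eq:theta} is the Kolmogorov rate $\lambda\varepsilon^{1/3}k^{2/3}+\nu k^2$, for an arbitrary $\lambda>0$, in units of the largest eddies. Computations often replace $\varepsilon^{1/3}k^{2/3}$ by $(\int_0^kp^2E\rd p)^{1/2}$, as in \cite{CAHB}. The two rates are proportional on a $k^{-5/3}$ spectrum, but our proof covers only the first. We bound the error spectrum and do not prove that it is exactly self-similar.
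\end{remark}

\textbf{Idea and strategy of the proof.} The steady state is not explicit, so we first need bounds of Kolmogorov type on it. We test \eqref{eq:E} against a slowly varying weight and show that the transfer term is coercive. This is the mechanism of the anomalous regularization estimates for Kraichnan noise \cite{CM,GGM}, with $E$ acting also as the spectrum of the noise.

The bounds determine $E$ only up to large constants, while the instability depends on constants, as the role of the dimension shows. We get around this with the functional
\[
\ell(t)=\int k^2f(k)^2\log\Delta(t,k)\rd k,
\]
a device which goes back to Nash \cite{Na}. The arithmetic-geometric mean inequality removes $\Delta$ from the linear part of $\ell'$. What remains is a quadratic form in $f$ which is \emph{linear} in $E$. For $f=k^{-11/6}$, scaling shows that every wavenumber of $E$ contributes to it with the same sign, the sign of one explicit number $h$. We prove that $h>0$ by summing over the permutations of a triad, as in the Zakharov transformation \cite{ZLF}.

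After localizing $f$ near a wavenumber $K$, we obtain that the geometric mean of the error grows at rate $K^{2/3}$ as long as the error is not saturated there. Once it is saturated, it seeds the wavenumber $K/2$ at a level independent of $K$. Here we must use a cancellation, because sweeping by the large eddies makes the gain and loss rates as large as $K^{4/3}$. Each octave then costs a bounded number of turnover times, which is Lorenz's argument.

\textbf{Organization of the paper.} Section \ref{sec:setting} contains the definitions and the precise statements. Upper and lower bounds on the spectra are proved in Sections \ref{sec:apriori} and \ref{sec:lower}. Section \ref{sec:inst} establishes the instability at one scale, and Section \ref{sec:cascade} iterates it. The remaining theorems are proved in Sections \ref{sec:lyap} and \ref{sec:dim}. Two explicit inequalities and the existence of solutions are left to the Appendices.

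\textbf{Notation.} Spectra are defined on $[1,\infty)$ and extended by zero, and $\|\cdot\|$ is the $L^1$ norm. Pointwise bounds on spectra hold for almost every $k$. The positive constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $F$ and on the parameters shown as subscripts. In particular they do not depend on $\nu$, on the steady state or on the initial error.

\section{Setting and main results}\label{sec:setting}

\subsection{Triads and the transfer kernel}
A triad $(k,p,q)$ consists of the sides of a nondegenerate triangle. All kernels vanish outside the set of triads, and $\theta=0$ if one of the sides is smaller than $1$. We put $\theta_0=(k^{2/3}+p^{2/3}+q^{2/3})^{-1}$, with no such cutoff. The diameter $D$ of the circumscribed circle satisfies
\begin{equation}\label{eq:D}
\frac1{D^2}=\frac{1-x^2}{k^2}=\frac{((p+q)^2-k^2)(k^2-(p-q)^2)}{4k^2p^2q^2},\qquad D\ge\max\{k,p,q\}.
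\end{equation}
We use the following quantities and their permutations:
\begin{align*}
\beta_{kp}&=2kp(kp-zq^2)=2k^2p^2-q^2(k^2+p^2-q^2),\\
\alpha_k&=\beta_{kp}+\beta_{kq}=k^2(p^2+q^2)+(p^2-q^2)^2 .
\end{align*}
Since $xy+z=kp/D^2$ and $1-z^2=q^2/D^2$, we have $xy+z^3=\beta_{kp}/(2kpD^2)$. Define
\begin{align*}
\cG(u,v)(k)&=\iint g\,u(p)v(q)\rd p\rd q,& g&=\frac{\theta k\alpha_k}{4pqD^2}\ge0,\\
\eta(k)&=\iint\frac{\theta p\beta_{kp}}{2kqD^2}E(q)\rd p\rd q,&\Gamma(k)&=\eta(k)+2\nu k^2 .
\end{align*}
After symmetrization in $p$ and $q$, equations \eqref{eq:E} and \eqref{eq:Delta} become
\begin{equation}\label{eq:system}
\Gamma E=\cG(E,E)+F,\qquad \partial_t\Delta+\Gamma\Delta=\cN(\Delta):=\cG(\Delta,2E-\Delta).
\end{equation}

For fixed $p$ and $q$, we regard $k=(p^2+q^2-2pqx)^{1/2}$ as a function of $x$ and write
\[
\av{u}=\int_{-1}^1u\,(1-x^2)\rd x,\qquad A_p=\frac{\beta_{kp}}{2k^2}=p^2-\frac{zpq^2}k,\qquad A_q=\frac{\beta_{kq}}{2k^2},
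\]
and $A=A_p+A_q$. The change of variable from $k$ to $x$ gives
\begin{equation}\label{eq:ang}
\int\varphi\,\cG(u,v)=\frac12\iint\av{\theta A\varphi(k)}u(p)v(q)\rd p\rd q,\qquad \eta(p)=\int\av{\theta A_p}E(q)\rd q .
\end{equation}
Let $N=\max\{p,q\}$ and $r=\min\{p,q\}/N$. Then
\begin{equation}\label{eq:means}
\av1=\tfrac43,\qquad\av{k^{-1}}=\tfrac43(1-\tfrac15r^2)N^{-1},\qquad\av{k^{-3}}=\tfrac43N^{-3}.
\end{equation}
The second identity follows by expanding $k^{-1}$ in Legendre polynomials, and the third is Newton's theorem in $\mathbb R^5$. Since $|A_p|\le p^2+pq^2/k$, we get
\begin{equation}\label{eq:A}
0\le A\le3N^2,\qquad|A_p|\lesssim N^3/k,\qquad\av{|A_p|}\lesssim pN .
\end{equation}
As $\theta\le(N^{2/3}+\nu N^2)^{-1}$, the bilinear map $\cG$ is bounded on $L^1$, and $\eta$ is bounded when $E\in L^1$, with bounds depending on $\nu$.

\subsection{Steady states and errors}

\begin{assumption}
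The function $F\in L^1$ is nonnegative and supported in $[1,2]$, and $\varepsilon=\|F\|>0$. The viscosity satisfies $0<\nu\le\nu_0$, where $\nu_0$ is small and depends only on $F$.
\end{assumption}

\begin{definition}
A steady state is a nonnegative $E\in L^1$ solving the first equation in \eqref{eq:system}. An error is a function $\Delta\in C^1([0,\infty);L^1)$ with $0\le\Delta\le E$ solving the second one.
\end{definition}

\begin{proposition}\label{prop:exist}
A steady state exists. Given a steady state and $0\le\Delta_0\le E$, there is a unique error with $\Delta(0)=\Delta_0$, and it is nondecreasing as a function of $\Delta_0$.
\end{proposition}

The proof is in Appendix \ref{app:exist}. By \eqref{eq:ang}, for bounded $\varphi$ we have
\begin{align}
2\nu\int k^2\varphi E-\int\varphi F&=\iint\av{\theta A_p(\varphi(k)-\varphi(p))}E(p)E(q)\rd p\rd q,\label{eq:weakE}\\
\frac{\mathrm d}{\mathrm dt}\int\varphi\Delta+2\nu\int k^2\varphi\Delta&=\iint\av{\theta A_p(\varphi(k)-\varphi(p))}\Delta(p)E(q)\rd p\rd q\label{eq:weakD}\\
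&\quad+\iint\av{\theta A_p\varphi(k)}W(p)\Delta(q)\rd p\rd q.\nonumber
\end{align}
In particular $2\nu\int k^2E=\varepsilon$. From now on $E$ is an arbitrary steady state.

\subsection{The predictability result}

\begin{theorem}\label{thm:main}
Let $\Delta$ be an error with $\int_1^{k_\nu}\Delta_0\ge\delta>0$, and set
\[
t_*=C\sqrt\nu\,\big(\log(1/\nu)+\log^+(1/\delta)\big).
\]
Then, for every $t\ge t_*$:
\begin{enumerate}[(i)]
\item $\Delta(t,k)\ge c\min\{k^{-5/3},t^{17/2}k^4\}$ for $1\le k\le k_\nu$;
\item $c\min\{t,1\}\le\|\Delta(t)\|\le C(t+\|\Delta_0\|)$, and the upper bound holds for all $t\ge0$;
\item for $1\le K\le k_\nu$,
\[
K^{2/3}\int_t^{t+K^{-2/3}}\!\!\int_K^{2K}W(s,k)\rd k\rd s\le\frac{CK^{-4/3}}{\min\{t,1\}}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We will see that the energy in $[K,2K]$ is of order $K^{-2/3}$. By (ii), the error is a small fraction of it while $t+\|\Delta_0\|\ll K^{-2/3}$. By (i), it is a definite fraction once $t\ge\max\{t_*,K^{-2/3}\}$. By (iii), it is almost all of it, on average over a turnover time, if moreover $\min\{t,1\}\gg K^{-2/3}$.
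\end{remark}

\subsection{Further results}

\begin{theorem}\label{thm:lyap}
Every error satisfies $\|\Delta(t)\|\le e^{Ct/\sqrt\nu}\|\Delta_0\|$. For $\Delta_0$ as in Theorem \ref{thm:main}, the mild solution of the linearized equation $\partial_tV+\Gamma V=2\cG(V,E)$ with $V(0)=\Delta_0$ satisfies
\[
\frac c{\sqrt\nu}\le\liminf_{t\to\infty}\frac{\log\|V(t)\|}t\le\limsup_{t\to\infty}\frac{\log\|V(t)\|}t\le\frac C{\sqrt\nu}.
\]
\end{theorem}

Thus the term $\sqrt\nu\log(1/\delta)$ in the delay $t_*$ has the optimal order.

\begin{theorem}\label{thm:univ}
Let $\Delta^1,\Delta^2$ be errors with $\|\Delta^i_0\|\ge\delta>0$ and $\Delta_0^i\le\sigma k^{-5/3}1_{[1,k_\nu]}$, where $\sigma\le c$. Then
\[
\sup_{t\ge0}\|\Delta^1(t)-\Delta^2(t)\|\le C\big(t_*+\sigma^{2/17}\big)^{1/2}.
\]
\end{theorem}

The closure in dimension $d$ is recalled in Section \ref{sec:dim}.

\begin{theorem}\label{thm:dim}
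There is an absolute constant $d_0$ such that, in dimension $d\ge d_0$, the quantity $\int k^{-4}\Delta(t,k)\rd k$ is nonincreasing in time for every error.
\end{theorem}

\section{A priori estimates on the energy spectrum}\label{sec:apriori}

The next lemma says that each pair of wavenumbers increases the mean of $\log k$. It is proved in Appendix \ref{app:triad}.

\begin{lemma}\label{lem:forward}
Let $1\le q\le p$, $r=q/p$ and $G=A\log(k/p)+A_q\log(p/q)$. Then $\av{\theta_01_{k\ge1}G}\gtrsim p^{4/3}r^2$.
\end{lemma}

\begin{proposition}\label{prop:upper}
For every $K>0$ we have $\int_K^{2K}E\lesssim K^{-2/3}$.
\end{proposition}

\begin{proof}
It suffices to take $K=2^n$ with $n\ge0$. For $0<a\le1/12$, let
\[
\psi(k)=\min\{k/K,K/k\}^a,\qquad\varphi(k)=\int_0^k\psi(l)\frac{\mathrm dl}l\le\frac2a .
\]
Symmetrizing \eqref{eq:weakE}, we get $\iint_{q<p}\av{\theta G_\varphi}E(p)E(q)\le2\varepsilon/a$, where
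\[
G_\varphi=A(\varphi(k)-\varphi(p))+A_q(\varphi(p)-\varphi(q)).
\]
With $u=\log(l/p)$ we have $|\varphi(l)-\varphi(p)-\psi(p)u|\le a\psi(p)u^2e^{|u|/12}$. When $l=k$, we have $|u|\lesssim r$ if $r\le1/2$, and $|u|+u^2e^{|u|/12}\lesssim p/k$ in any case. When $l=q$, we have $u=\log r$. So \eqref{eq:means} and \eqref{eq:A} give
\[
\av{|G|}\lesssim p^2r^{5/6},\qquad\av{|G_\varphi-\psi(p)G|}\lesssim a\psi(p)p^2r^{5/6}.
\]
Also $|\theta-\theta_01_{k\ge1}|\lesssim p^{-2/3}\min\{1,\nu p^{4/3}\}$. By Lemma \ref{lem:forward},
\[
\av{\theta G_\varphi}\ge\psi(p)p^{4/3}\big(cr^2-C(a+1_{\nu p^{4/3}>a})r^{5/6}\big).
\]
In terms of $e(k)=k^{2/3}E(k)$, we have obtained
\begin{equation}\label{eq:coercive}
\iint_{q<p}\psi(p)r^{4/3}e(p)e(q)\lesssim\frac1a+\iint_{q<p}\psi(p)(a+1_{\nu p^{4/3}>a})r^{1/6}e(p)e(q).
\end{equation}
Let $e_j$ be the integral of $e$ over $[2^j,2^{j+1}]$ and $Y=\sum_j\psi(2^j)e_j^2$. This is finite because $\int k^2E<\infty$. The pairs in a common octave contribute at least $cY$ to the left-hand side of \eqref{eq:coercive}. On the right-hand side we use $\psi(p)\le r^{-1/24}\sqrt{\psi(p)\psi(q)}$. By Young's convolution inequality, the term with the factor $a$ is at most $CaY$. For the last term,
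\[
\psi(p)\int_{q<p}r^{1/6}e(q)\rd q\lesssim\sqrt Y,\qquad\int_{\nu p^{4/3}>a}e\le\frac\nu a\int k^2E=\frac\varepsilon{2a}.
\]
Hence $Y\lesssim a^{-1}+aY+a^{-1}\sqrt Y$. We fix $a$ small and conclude that $e_n^2\le Y\lesssim1$.
\end{proof}

Put $w(s)=\min\{s,1/s\}^{1/3}$. Summing over octaves, for all $K>0$ we get
\begin{equation}\label{eq:sums}
\int_K^\infty E\lesssim K^{-2/3},\qquad\int k^{2/3}w(k/K)E(k)\rd k\lesssim1 .
\end{equation}
Together with \eqref{eq:ang} and \eqref{eq:A}, this gives $|\eta(k)|\lesssim k^{4/3}$.

We will test the equations against $\varphi_K(k)=\min\{1,(2-k/K)_+\}$.

\begin{lemma}\label{lem:local}
For $K>0$ and $p,q\ge1$,
\begin{align}
\av{\theta|A_p||\varphi_K(k)-\varphi_K(p)|}&\lesssim K^{-1/3}\min\{p,K\}\,q^{2/3}w(q/K),\label{eq:loc1}\\
\av{\theta|A_p|\varphi_K(k)}&\lesssim K^{2/3}p^{2/3}w(p/K).\label{eq:loc2}
\end{align}
Moreover $K^{-1/3}\min\{p,K\}\le p^{2/3}w(p/K)$.
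\end{lemma}

\begin{proof}
We use $\theta\le N^{-2/3}$ and \eqref{eq:A}. If $N\le4K$, then $|\varphi_K(k)-\varphi_K(p)|\le q/K$, and the left-hand sides are $O(pqK^{-2/3})$ and $O(pK^{1/3})$ respectively.

If $N>4K$ and $\min\{p,q\}\le2K$, then $\varphi_K(k)=0$. Only \eqref{eq:loc1} with $p\le2K$ is nontrivial, and its left-hand side is $O(pq^{1/3})$.

If $N>4K$ and $\min\{p,q\}>2K$, then $\varphi_K(p)=0$. Only $k<2K$ contributes, which forces $p,q\ge N/2$. Both left-hand sides are then $\lesssim N^{7/3}K^2\av{k^{-3}}\lesssim K^2N^{-2/3}$.

In each case the bound found implies the stated one. The last assertion is immediate.
\end{proof}

\section{Pointwise lower bounds}\label{sec:lower}

For $0<\gamma\le1/4$, the part of the gain which does not come from sweeping is measured by
\[
S_\gamma u(k)=\iint_{p,q>\gamma k}g\,u(p)E(q)\rd p\rd q .
\]
We show that it accumulates during a whole turnover time.

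\begin{lemma}\label{lem:sweep}
For $0<\gamma\le1/4$ and $\Lambda\ge1$ there is $\tau=\tau_{\gamma,\Lambda}>0$ with the following property. Let $u$ be $E$ or an error, let $1\le K\le\Lambda k_\nu$, and let $\sigma\ge0$ be continuous. If $S_\gamma u(t,k)\ge\sigma(t)k^4$ for $1\le k\le5K/4$ and $t\ge0$, then
\[
u(t,k)\gtrsim k^4\int_{(t-\tau K^{-2/3})_+}^t\sigma(s)\rd s,\qquad1\le k\le K .
\]
\end{lemma}

\begin{proof}
The expression $u(p)E(q)+E(p)u(q)-u(p)u(q)$ is symmetric in $p,q$ and at least $u(p)E(q)$. Therefore
\[
\partial_tu\ge(B-\Gamma)u+S_\gamma u,\qquad Bu(k)=2\iint_{q\le\gamma k}g\,u(p)E(q)\rd p\rd q .
\]
Fix $k_0\in[1,K]$. We claim that, if $0\le v\le1$ has Lipschitz constant at most $4/k_0$, then
\begin{equation}\label{eq:cancel}
(B-\Gamma)v(k)\ge-C_0k_0^{2/3}\quad\text{for }k\ge1,\ |k/k_0-1|\le1/4,
\end{equation}
with $C_0=C_{\gamma,\Lambda}$. For $q\le\gamma k$, both $k\alpha_k/p$ and $p\beta_{kp}/k$ equal $2k^4(1+O(q/k))$. Hence
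\[
\frac\theta{2qD^2}\Big|\frac{k\alpha_k}pv(p)-\frac{p\beta_{kp}}kv(k)\Big|\lesssim k^{1/3}.
\]
The variable $p$ ranges over an interval of length $2q$, so these triads contribute $O(k^{1/3}\int_1^kqE)=O(k^{2/3})$. By \eqref{eq:A}, the rest of $\eta(k)$ is bounded by $Ck\int_{q>\gamma k}\max\{k,q\}^{1/3}E\lesssim_\gamma k^{2/3}$. Finally $\nu k^2\lesssim_\Lambda k^{2/3}$. This proves \eqref{eq:cancel}.

Let $v_s(k)=(1-4|k/k_0-1|-C_0k_0^{2/3}s)_+$. Then $\partial_sv_s\le(B-\Gamma)v_s$: where $v_s>0$ this is \eqref{eq:cancel}, and elsewhere it holds because $B$ is positive. So
\[
U(t)=(3k_0/4)^4\int_0^t\sigma(s)v_{t-s}\rd s
\]
satisfies $\partial_tU\le(B-\Gamma)U+S_\gamma u$. The operator $B$ is positive and bounded on $L^1$, and $\Gamma$ is bounded below. Gr\"onwall's lemma for $\|(U-u)_+\|$ thus gives $U\le u$. We take $\tau=1/(4C_0)$, so that $v_s(k)\ge1/2$ for $|k/k_0-1|\le1/16$ and $s\le\tau K^{-2/3}$. Finitely many choices of $k_0$ cover $[1,K]$.
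\end{proof}

\begin{proposition}\label{prop:lower}
For every $\Lambda\ge1$ we have $E(k)\gtrsim_\Lambda k^{-5/3}$ on $[1,\Lambda k_\nu]$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \textit{Energy in bands}. For $K\ge2$, equation \eqref{eq:weakE} and Lemma \ref{lem:local} give
\[
\varepsilon-C\nu K^{4/3}\le\varepsilon-2\nu\int k^2\varphi_KE\lesssim\Big(\int k^{2/3}w(k/K)E\Big)^2 .
\]
By Proposition \ref{prop:upper}, the part of the last integral outside $[K/R,RK]$ is $O(R^{-1/3})$. Hence there are constants $R\ge2$ and $a,c_1>0$ such that
\begin{equation}\label{eq:band}
\int_L^{R^2L}E\ge aL^{-2/3}
\end{equation}
for $1\le L\le c_1k_\nu$. We choose $\nu_0$ so that $c_1k_\nu\ge2$.

\textbf{Step 2:} \textit{From bands to points}. Suppose that \eqref{eq:band} holds for some $a>0$ and some $L\in[1,\Lambda k_\nu]$. Take $1\le k\le3L/2$ and $p,q\in[L,R^2L]$ with $|p-q|\le k/2$. Then $D\lesssim L$ by \eqref{eq:D}, and $\alpha_k\ge k^2L^2$. Thus $g\gtrsim_\Lambda k^3L^{-8/3}$. We split $[L,R^2L]$ into $O(L/k)$ intervals of length at most $k/2$. The Cauchy--Schwarz inequality gives $S_{1/4}E(k)\gtrsim_\Lambda a^2k^4L^{-5}$, and by Lemma \ref{lem:sweep}
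\begin{equation}\label{eq:points}
E(k)\gtrsim_\Lambda a^2k^4L^{-17/3},\qquad1\le k\le6L/5 .
\end{equation}

\textbf{Step 3:} \textit{Conclusion}. The bound \eqref{eq:points} implies \eqref{eq:band} at $11L/10$, with a smaller $a$. After $O_\Lambda(1)$ such steps we have \eqref{eq:band}, with $a=c_\Lambda$, for all $L\in[1,\Lambda k_\nu]$. Now \eqref{eq:points} gives the result.
\end{proof}

For an error $\Delta$ and a parameter $\Lambda\ge2$ we write
\[
J_K=[K/\Lambda,2\Lambda K],\qquad M_K(t)=K^{2/3}\int_{J_K}\Delta(t,k)\rd k\lesssim_\Lambda1 .
\]

\begin{lemma}\label{lem:spread}
There is $\tau=\tau_\Lambda>0$ such that, for $1\le K\le k_\nu$,
\begin{equation}\label{eq:spread}
\Delta(t,k)\gtrsim_\Lambda k^4K^{-5}\int_{(t-\tau K^{-2/3})_+}^tM_K(s)\rd s,\qquad1\le k\le2\Lambda K .
\end{equation}
Moreover, if $\int_1^{k_\nu}\Delta_0\ge\delta$, then
\begin{equation}\label{eq:crude}
\Delta(t,k)\gtrsim t\nu^4\delta e^{-Ct/\nu},\qquad1\le k\le k_\nu .
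\end{equation}
\end{lemma}

\begin{proof}
Let $k,p\in[1,3\Lambda k_\nu]$, $n=\min\{k,p\}$ and $m=\max\{k,p\}$. For $q\in[m,m+n/2]$ we have $D\lesssim m$ by \eqref{eq:D}, and $\alpha_k\ge k^2m^2$. By Proposition \ref{prop:lower},
\begin{equation}\label{eq:gE}
\int_m^{m+n/2}g\,E(q)\rd q\gtrsim_\Lambda k^3np^{-1}m^{-10/3}.
\end{equation}
For $p\in J_K$ and $k\le3\Lambda K$, the right-hand side is $\gtrsim_\Lambda k^4K^{-13/3}$. Thus $S_\gamma\Delta\gtrsim_\Lambda k^4K^{-5}M_K$ with $\gamma=1/(4\Lambda^2)$, and Lemma \ref{lem:sweep} gives \eqref{eq:spread}.

On $[1,k_\nu]$ we have $\Gamma\le C/\nu$, so $\int_1^{k_\nu}\Delta(s)\ge\delta e^{-Cs/\nu}$. By \eqref{eq:gE}, on the same interval $\cN(\Delta)\ge\cG(\Delta,E)\gtrsim\nu^4\delta e^{-Cs/\nu}$. Duhamel's formula gives \eqref{eq:crude}.
\end{proof}

\section{Instability at a fixed scale}\label{sec:inst}

Let $L\ge1$ and let $\chi:(0,\infty)\to[0,1]$ satisfy $|\chi(k)-\chi(p)|\le L^{-1}|\log(k/p)|$. With $f(k)=k^{-11/6}\chi(k)$, define
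\[
H_\chi(k,p,q)=\frac{\theta_0kp}{2qD^2}\Big[\sqrt{\alpha_k\alpha_p}\,f(k)f(p)-\tfrac12\beta_{kp}\big(f(k)^2+f(p)^2\big)\Big].
\]
This is symmetric in $k,p$. We write $H$ for the kernel with $\chi\equiv1$.

\begin{lemma}\label{lem:H}
For all $k,q>0$,
\begin{align}
\int_{p\ge k}|H_\chi|\rd p&\lesssim q^{2/3}\frac{w(k/q)}k,\label{eq:H1}\\
\int_{p\ge k}|H_\chi-\chi(q)^2H|\rd p&\lesssim\frac{1+|\log(k/q)|}L\,q^{2/3}\frac{w(k/q)}k.\label{eq:H2}
\end{align}
\end{lemma}

\begin{proof}
Since $p\ge k$, the side $p$ is within a factor $2$ of $\max\{k,q\}$. So $\chi(k)$ and $\chi(p)$ differ from $\chi(q)$ by $O((1+|\log(k/q)|)/L)$.

If $k\le2q$, then $\sqrt{\alpha_k\alpha_p}+|\beta_{kp}|\lesssim kq^3$, the prefactor is $O(kq^{-8/3})$, and $p$ ranges over an interval of length at most $2k$. Each term of $H$ therefore contributes $O(q^{1/3}k^{-2/3})$, and both bounds follow term by term.

If $k>2q$, then $\alpha_k$, $\alpha_p$ and $\beta_{kp}$ all equal $2k^4(1+O(q/k))$. So the square bracket in $H$ is $O(qk^{-2/3})$. The bracket in $H_\chi$ is $\chi(k)\chi(p)$ times this one, minus
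\[
\tfrac12\beta_{kp}(\chi(k)-\chi(p))\big(\chi(k)k^{-11/3}-\chi(p)p^{-11/3}\big)=O(L^{-1}qk^{-2/3}).
\]
The prefactor is $O(k^{-2/3}/q)$, and $p$ ranges over an interval of length $q$. This gives both bounds, as $qk^{-4/3}=q^{2/3}w(k/q)/k$.
\end{proof}

The kernel $H$ is homogeneous of degree $-4/3$. By \eqref{eq:H1}, there is a real number $h$ such that
\begin{equation}\label{eq:h}
\iint H(k,p,q)\rd k\rd p=hq^{2/3}.
\end{equation}
The following fact is proved in Appendix \ref{app:triad}.

\begin{lemma}\label{lem:h}
We have $h>0$.
\end{lemma}

\begin{proposition}\label{prop:inst}
There are constants $\Lambda\ge2$, $K_0\ge2\Lambda$ and $c_0\in(0,1/\Lambda]$ with the following property. For $K_0\le K\le c_0k_\nu$ there is a probability density $m_K\lesssim1/K$ on $I_K=[K/\Lambda,\Lambda K]$ such that, for every error as in Theorem \ref{thm:main},
\[
\ell_K(t)=\int m_K(k)\log\big(K^{5/3}\Delta(t,k)\big)\rd k
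\]
satisfies
\begin{equation}\label{eq:inst}
\ell_K(t_2)-\ell_K(t_1)\ge K^{2/3}\int_{t_1}^{t_2}(c-CM_K(s))\rd s,\qquad0<t_1<t_2 .
\end{equation}
\end{proposition}

\begin{proof}
Take $\chi(k)=(1-|\log(k/K)|/L)_+$ and $\Lambda=e^L$, with $L$ to be chosen. Let $m_K=k^2f^2/Z$, where $Z=\int k^2f^2=c_LK^{-2/3}$.

\textbf{Step 1:} \textit{Reduction to a quadratic form}. By \eqref{eq:crude} and $\Delta\le E$, the function $\ell_K$ is finite for $t>0$. We have $\partial_t\log\Delta=\cN(\Delta)/\Delta-\Gamma$, where the first term is nonnegative and $\Gamma$ is bounded on $I_K$. So, by Tonelli's theorem, $\ell_K$ is locally absolutely continuous and
\[
Z\ell_K'=\int k^2f^2\big(\cN(\Delta)/\Delta-\Gamma\big)\rd k .
\]
By the symmetry of $g$ in $p$ and $q$,
\[
\cN(\Delta)(k)=2\iint g\,\Delta(p)\big(E(q)-1_{q>p}\Delta(q)\big)\rd p\rd q .
\]
We keep only $p\in I_K$. If $k,p\in I_K$ and $q>p$, then $q\in J_K$. So the last factor is at least $\tilde E(q)$, where $\tilde E=E-1_{J_K}\Delta\ge0$. We symmetrize in $k,p$ and use
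\[
\frac12\Big(\frac{k^3\alpha_k}pf(k)^2\frac{\Delta(p)}{\Delta(k)}+\frac{p^3\alpha_p}kf(p)^2\frac{\Delta(k)}{\Delta(p)}\Big)\ge kp\sqrt{\alpha_k\alpha_p}\,f(k)f(p).
\]
This gives
\[
\int k^2f^2\frac{\cN(\Delta)}\Delta\ge\int\tilde E(q)\iint\frac{\theta kp}{2qD^2}\sqrt{\alpha_k\alpha_p}\,f(k)f(p)\rd k\rd p\rd q .
\]
For $q\in J_K$ the inner integral is $O_L(K^{2/3})$, so replacing $\tilde E$ by $E$ costs at most $C_LM_K$. We also symmetrize the absolutely convergent integral $\int k^2f^2\eta$, and obtain
\begin{equation}\label{eq:Q}
Z\ell_K'\ge\cQ-C_LM_K-C_L\nu K^{4/3},\qquad\cQ=\iiint\frac\theta{\theta_0}H_\chi\,E(q)\rd k\rd p\rd q .
\end{equation}

\textbf{Step 2:} \textit{Positivity of the form}. By symmetry, in the error terms we may assume $k\le p$. Both $H_\chi$ and $\chi(q)^2H$ vanish unless $k$ or $q$ belongs to $[K/(2\Lambda),2\Lambda K]$. This interval consists of $O(L)$ octaves. Recall that $q^{2/3}E(q)$ has bounded mass on every octave.

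For $q\ge1$ we have
\[
|\theta/\theta_0-1|\lesssim1_{k<1}+(\max\{k,q\}/k_\nu)^{1/6}.
\]
By \eqref{eq:H1}, removing the factor $\theta/\theta_0$ changes $\cQ$ by $O_L(K^{-1/3}+(K/k_\nu)^{1/6})$. By \eqref{eq:H2}, replacing $H_\chi$ by $\chi(q)^2H$ then changes it by $O(1)$, uniformly in $L$. By \eqref{eq:h} and Proposition \ref{prop:lower} on $[1,k_\nu]$, what is left equals
\[
h\int\chi(q)^2q^{2/3}E(q)\rd q\gtrsim L ,
\]
where we used Lemma \ref{lem:h}. We fix $L$ large, and then $K_0$ large and $c_0$ small. Then \eqref{eq:Q} gives $Z\ell_K'\ge1-CM_K$, which is \eqref{eq:inst}.
\end{proof}

\section{Finite predictability}\label{sec:cascade}

We now prove Theorem \ref{thm:main}. The constants $\Lambda,K_0,c_0$ are those of Proposition \ref{prop:inst}, $\tau$ is given by Lemma \ref{lem:spread}, and $T_K=\tau K^{-2/3}$. We put $K_1=c_0k_\nu$ and take $\nu_0$ so small that $K_1\ge K_0$. We call $K$ admissible if $K=2^{-j}K_1\ge K_0$ for an integer $j\ge0$.

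\textbf{Step 1:} \textit{Growth until saturation}. Let $\bar M_K(t)$ be the average of $M_K$ over $[t-T_K,t]$, for $t>T_K$. By \eqref{eq:spread}, for admissible scales,
\begin{equation}\label{eq:seed}
\ell_K(t)\ge\log\bar M_K(t)-C,\qquad\ell_{K/2}(t)\ge\log\bar M_K(t)-C .
\end{equation}
If $\bar M_K(t)$ is below a small constant, we apply \eqref{eq:inst}. Otherwise we apply \eqref{eq:seed}. This gives constants $a,b>0$ such that
\[
\ell_K(t)\ge\min\{-b,\ \ell_K(t-T_K)+a\}.
\]
By iteration, for $t_0>0$ and $B\ge0$,
\begin{equation}\label{eq:iterate}
\ell_K\ge-B\text{ on }[t_0,t_0+T_K]\ \Longrightarrow\ \ell_K(t)\ge-b\text{ for }t\ge t_0+C(1+B)K^{-2/3}.
\end{equation}

\textbf{Step 2:} \textit{The first scale}. By \eqref{eq:crude}, $\ell_{K_1}(\nu)\ge\log(c\nu^5\delta)$. Since $M_{K_1}\lesssim1$, inequality \eqref{eq:inst} shows that $\ell_{K_1}$ decreases at most by a constant on $[\nu,\nu+T_{K_1}]$. By \eqref{eq:iterate}, $\ell_{K_1}(t)\ge-b$ for
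\[
t\ge t_1:=C\sqrt\nu\big(\log(1/\nu)+\log^+(1/\delta)\big).
\]

\textbf{Step 3:} \textit{The inverse cascade}. Jensen's inequality gives $M_K\gtrsim e^{\ell_K}$. Suppose that $K$ and $K/2$ are admissible and that $\ell_K\ge-b$ from time $s$ on. Then $\ell_{K/2}\ge-C$ after time $s+T_K$, by \eqref{eq:seed}. So $\ell_{K/2}\ge-b$ from time $s+CK^{-2/3}$ on, by \eqref{eq:iterate}. The delays form a geometric series. Hence $M_K(t)\gtrsim1$ for every admissible $K$ and every $t\ge t_1+CK^{-2/3}$.

We apply \eqref{eq:spread} with $1/c_0$ in place of $\Lambda$, which can only increase $M_K$. We get a constant $C_1$ such that
\begin{equation}\label{eq:all}
\Delta(t,k)\gtrsim k^4K^{-17/3}\quad\text{for }1\le k\le K/c_0,\ t\ge t_1+C_1K^{-2/3}.
\end{equation}
Choose the constant in $t_*$ so that $t_*\ge2t_1+2C_1K_1^{-2/3}+2\sqrt\nu$. Given $t\ge t_*$ and $k\in[1,k_\nu]$, let $K$ be the smallest admissible scale with $K\ge c_0k$ and $C_1K^{-2/3}\le t/2$. It exists because $K_1$ satisfies both conditions, and $K\lesssim\max\{k,t^{-3/2}\}$. Then \eqref{eq:all} gives (i).

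\textbf{Step 4:} \textit{The error energy}. Let $\kappa_t=\max\{1,t^{-3/2}\}$, so that $2\kappa_t\le k_\nu$ for $t\ge t_*$. By (i),
\begin{equation}\label{eq:front}
\int_{\kappa_t}^{2\kappa_t}\Delta(s,k)\rd k\gtrsim\min\{t,1\},\qquad s\ge t\ge t_* .
\end{equation}
This gives the lower bound in (ii). By \eqref{eq:weakD}, Lemma \ref{lem:local} and \eqref{eq:sums}, we have $\frac{\mathrm d}{\mathrm dt}\int\varphi_K\Delta\lesssim K^{2/3}\|\Delta\|$ for every $K>0$. Therefore
\[
\|\Delta(s)\|\le\|\Delta_0\|+CK^{-2/3}+CK^{2/3}\int_0^s\|\Delta\| .
\]
Gr\"onwall's lemma on $[0,t]$, with $K=t^{-3/2}$, gives the upper bound.

\textbf{Step 5:} \textit{Decorrelation}. If $K<32\kappa_t$, then (iii) follows from $W\le E$. Otherwise we take $\varphi=\varphi_{4K}-\varphi_{K/4}$ in \eqref{eq:weakD}. The viscous term is at most $\varepsilon$. By Lemma \ref{lem:local} and \eqref{eq:sums}, the first double integral is $O(1)$, and so is the part $q>K/16$ of the second one.

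If $q\le K/16$ and $\varphi(k)\ne0$, then $kp\ge12q^2$, so $A_p\ge p^2/2$. If moreover $p\in[K,2K]$, then $\varphi(k)=1$ and $\theta\gtrsim K^{-2/3}$. Using \eqref{eq:front}, for $s\ge t$ we get
\[
\frac{\mathrm d}{\mathrm ds}\int\varphi\Delta\ge cK^{4/3}\min\{t,1\}\int_K^{2K}W-C .
\]
We integrate over $[t,t+K^{-2/3}]$ and use $0\le\int\varphi\Delta\lesssim K^{-2/3}$. This gives (iii) and ends the proof of Theorem \ref{thm:main}.

\section{Lyapunov exponent and universality}\label{sec:lyap}

\begin{proof}[Proof of Theorem \ref{thm:lyap}]
By \eqref{eq:A},
\[
\av{\theta|A_p|}\lesssim p\min\{N^{1/3},(\nu N)^{-1}\}\le k_\nu^{1/3}\min\{p,k_\nu\}.
\]
The integral of the right-hand side against $E(p)$ is $O(k_\nu^{2/3})=O(\nu^{-1/2})$. So \eqref{eq:weakD} with $\varphi=1$ gives the bound on $\|\Delta\|$. The same computation, integrated in time and with $E$ in place of $W$, applies to $V\ge0$.

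For $0<a\le1$, let $\Delta^a$ be the error starting from $a\Delta_0$. Since $\cN(\Delta^a)\le2\cG(\Delta^a,E)$, we have $\Delta^a\le aV$. By Theorem \ref{thm:main}(ii), $\|V(t)\|\ge c/a$ whenever $t\ge1$ and $t\ge t_*+C\sqrt\nu\log(1/a)$. For large $t$ we take $a=\exp(-(t-t_*)/(C\sqrt\nu))$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
For any error, both $\Gamma\Delta$ and $\cN(\Delta)$ lie between $0$ and $\Gamma E$. Hence $|\partial_t\Delta|\le\Gamma E$. Since $|\eta(k)|\lesssim k^{4/3}$, we have $\int_{k\le K}\Gamma E\lesssim K^{2/3}$. Thus, for all $t\ge0$ and $T>0$,
\begin{equation}\label{eq:holder}
\|\Delta(t+T)-\Delta(t)\|\lesssim\inf_{K>0}\big(TK^{2/3}+K^{-2/3}\big)\lesssim\sqrt T .
\end{equation}
Let $T=t_*+(\sigma/c)^{2/17}$, with $c$ as in Theorem \ref{thm:main}(i). On $[1,k_\nu]$ we have
\[
\Delta^2(T,k)\ge c\min\{1,T^{17/2}\}k^{-5/3}\ge\sigma k^{-5/3},
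\]
so $\Delta_0^1\le\Delta^2(T)$. By Proposition \ref{prop:exist}, $\Delta^1(t)\le\Delta^2(t+T)$ for all $t$. Then \eqref{eq:holder} gives $\|(\Delta^1(t)-\Delta^2(t))_+\|\lesssim\sqrt T$. Exchanging the two errors concludes the argument.
\end{proof}

\section{High dimensions}\label{sec:dim}

In dimension $d$ (see \cite{FF} and \cite[Section 3.1]{CAHB}), the factors $k^2$ and $p^2$ inside the square brackets of \eqref{eq:E} and \eqref{eq:Delta} become $k^{d-1}$ and $p^{d-1}$. The factor $xy+z^3$ becomes a positive multiple of
\[
D^{3-d}\big[(d-3)z+(d-1)xy+2z^3\big]=D^{1-d}\big[(d-1)kp-2zq^2\big].
\]
We keep \eqref{eq:theta}. Up to a positive factor on its right-hand side, \eqref{eq:weakD} then holds with $\av\cdot$ the mean for the probability density proportional to $(1-x^2)^{(d-1)/2}$, and with
\[
A_p=p^2-\frac{q^2(k^2+p^2-q^2)}{(d-1)k^2},\qquad A=\frac{d-2}{d-1}(p^2+q^2)+\frac{(p^2-q^2)^2}{(d-1)k^2}.
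\]

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Take $\varphi(k)=k^{-4}$ and write $W=E-\Delta$ in \eqref{eq:weakD}. The term quadratic in $\Delta$ is nonpositive, because $A\ge0$. After exchanging $p$ and $q$ in the last integral, it suffices to show that $\av\Psi\le0$ for all $p,q\ge1$, where
\[
\Psi(x)=\frac\theta{\theta|_{x=0}}\cdot\frac{A(p/k)^4-A_p}{p^2}.
\]
Let $r=q/p\in(0,\infty)$ and $d\ge5$. A direct computation gives
\[
\Psi(0)=-\frac{r^2}{1+r^2}\Big(1-\frac2{d-1}+\frac4{(d-1)(1+r^2)^2}\Big)\le-\frac14\min\{r^2,1\}.
\]

If $r\notin[1/2,2]$, or if $|x|\le1/2$, then $k\ge1$ and $k\ge N/2$. There $\Psi$ is a smooth function of $k^2/N^2$, with second derivative $O(\max\{1,r^2\})$ uniformly in $d$ and $\nu$. The variable $k^2/N^2$ is affine in $x$, with slope $-2\min\{r,1/r\}$. Hence $|\Psi''|\lesssim\min\{r^2,1\}$. In the remaining case we have $|\Psi|\lesssim(p/k)^4\lesssim(1-x)^{-2}$. So in all cases
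\[
\frac{\Psi(x)+\Psi(-x)}2\le\min\{r^2,1\}\Big(-\frac14+\frac{Cx^2}{(1-x^2)^2}\Big),
\]
with an absolute constant $C$. Since $\av{x^2(1-x^2)^{-2}}\to0$ as $d\to\infty$, the claim follows.
\end{proof}

\appendix

\section{Two inequalities on triads}\label{app:triad}

Both proofs use the normalization $p=1$, $q=r\le1$. We write $\kappa=k^2$ and $\rho=r^2$.

\begin{proof}[Proof of Lemma \ref{lem:forward}]
After scaling, the cutoff removes only values $k\le r$. For these values $G\le0$. Indeed,
\[
4\kappa G=\alpha_k\log(\kappa/\rho)-\beta_{kp}\log(1/\rho).
\]
Since $\alpha_k\ge(1-\rho)^2$, the first term is at most $-(1-\rho)^2(1-\kappa/\rho)$. Since $-\beta_{kp}\le(1-\rho)(\rho-\kappa)$ and $\log(1/\rho)\le(1-\rho)/\rho$, the second is at most $(1-\rho)^2(1-\kappa/\rho)$. So we may drop the cutoff.

Let $\E=\frac34\av\cdot$ and $\vartheta(k)=\theta_0(k,1,r)/\theta_0(1,1,r)$. The function $\vartheta$ is decreasing and lies between $1$ and $2/(1+k^{2/3})$. In particular $\vartheta\ge3/4$ on $(0,2]$. We claim that
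\[
\vartheta(k)\log k\ge1-1/k,\qquad0<k\le2 .
\]
For $k\le1$ this follows from $\vartheta\le k^{-1/2}$ and $\log(1/k)\le(1-k)k^{-1/2}$. For $k\ge1$ it follows from $\log k\ge2(k-1)/(k+1)$ and $(k+1)(1+k^{2/3})\le4k$. The last inequality holds at $k=1$ and $k=2$, and its left-hand side is convex on $[1,2]$.

By \eqref{eq:means} and Jensen's inequality, $\E k^{-2}\ge1-2\rho/5$. We have
\[
A=\frac{1+\rho}2+\frac{(1-\rho)^2}{2\kappa},\qquad A_q=\rho-\frac12+\frac{1-\rho}{2\kappa}.
\]
With $v=1-\rho$, it follows that
\[
\E[\vartheta A\log k]\ge\E[A(1-1/k)]\ge\rho\Big(\frac{2-v}{10}-\frac{v^2}5\Big),\qquad\E A_q\ge\frac{3\rho}{10}.
\]
Both $\vartheta$ and $A_q$ are nonincreasing in $k$, so $\E[\vartheta A_q]\ge\E\vartheta\,\E A_q\ge9\rho/40$ by Chebyshev's correlation inequality. As $\log(1/r)\ge v/2$, we conclude that
\[
\E[\vartheta G]\ge\rho\Big(\frac{1-v^2}5+\frac v{80}\Big)\ge\frac\rho{80}.\qedhere
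\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:h}]
\textbf{Step 1:} \textit{Symmetrization}. The function $q^{-5/3}H$ is homogeneous of degree $-3$. In polar coordinates one sees that its integral over $\{1<n<e\}$ is the same for every positive function $n(k,p,q)$ homogeneous of degree one. The choice $n=q$ gives $h$, with absolute convergence by \eqref{eq:H1}.

We choose instead for $n$ the median of $k,p,q$, and sum over the six permutations. Put $X_k=k^{11/6}\sqrt{\alpha_k}$, and similarly for $p$ and $q$. Using $\alpha_k=\beta_{kp}+\beta_{kq}$, we find
\begin{equation}\label{eq:zakharov}
h=\int_0^1\int_1^{1+r}\frac{\theta_0(kr)^{-8/3}}{2D^2}\,R\rd k\rd r ,
\end{equation}
where
\begin{align*}
R&=2(X_kX_p+X_pX_q+X_qX_k)-X_k^2-X_p^2-X_q^2\\
&=4X_pX_q-(X_k-X_p-X_q)^2 .
\end{align*}

\textbf{Step 2:} \textit{A lower bound on $R$}. Write $k=1+ru$ with $0<u<1$. We have
\[
\alpha_p=\kappa+\rho+(\kappa-\rho)^2,\qquad\alpha_q=\rho(\kappa+1)+(\kappa-1)^2 .
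\]
Expanding shows that $\alpha_q-\rho\alpha_p=(1-\rho)(\kappa-1-\rho)^2\ge0$. Hence $X_q\ge r^3X_p$.

Every triad satisfies the identity
\[
k^2\alpha_k-p^2\alpha_p=q^2(k^2-p^2)(k^2+p^2+q^2).
\]
It shows that $X_q\le X_p\le X_k$, and that
\[
k\sqrt{\alpha_k}-\sqrt{\alpha_p}\le\frac{\rho(\kappa-1)(\kappa+1+\rho)}{2\sqrt{\alpha_p}}.
\]
Now $(\kappa-1)^2\le\rho(k+1)^2\le2\rho(\kappa+1)$, so $(\kappa-1)^2\le\frac23\alpha_q$. Also $-1\le\kappa+\rho-2\le\kappa-\rho$, so
\[
(\kappa+1+\rho)^2=6(\kappa+\rho)+(\kappa+\rho-2)^2-3\le6\alpha_p .
\]
Therefore $k\sqrt{\alpha_k}\le X_p+\rho\sqrt{\alpha_q}\le X_p+X_q$. Multiplying by $k^{5/6}\le1+\frac56ru$, we get
\[
-X_q\le X_k-X_p-X_q\le\tfrac53ruX_p .
\]
It follows that
\[
R\ge3X_pX_q-3r^2u^2X_p^2\ge3\alpha_pr^2(r-u^2).
\]

\textbf{Step 3:} \textit{Integration}. We have $D^{-2}=((k+1)^2-r^2)(1-u^2)/(4k^2)$. So \eqref{eq:zakharov} gives
\[
h\ge\frac38\int_0^1\!\!\int_0^1\omega P\rd u\rd r,\qquad P=r^{1/3}(r-u^2)(1-u^2),
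\]
where
\[
\omega=\theta_0\cdot\frac{\alpha_p}{\kappa^2}\cdot\frac{(k+1)^2-r^2}{k^{2/3}}.
\]
The three factors of $\omega$ lie in $[\frac14,\frac12]$, $[\frac34,2]$ and $[3,6]$ respectively. For the second one we use $\kappa^2-\kappa+1\le\alpha_p\le\kappa^2+\kappa$. Thus $\frac9{16}\le\omega\le6$. Finally,
\[
\iint P=\frac{13}{70},\qquad\iint P_-=\frac9{28}\int_0^1u^{14/3}(1-u^2)\rd u=\frac{81}{5474}.
\]
So $\iint P_-<\frac3{200}$ and $\iint P_+>\frac15$, and $h\ge\frac38\big(\frac9{80}-\frac9{100}\big)>0$.
\end{proof}

\section{Existence of solutions}\label{app:exist}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
\textbf{Steady states.} The operators $\cG$ and $\eta$ make sense for finite measures on $[1,\infty)$. Let $a$ be a bound on $|\eta|$ valid for all nonnegative measures of mass at most $\varepsilon/(2\nu)$. Let $\mathcal K$ be the set of such measures with
\[
2\nu\int k^2E\le a\varepsilon/(2\nu)+\varepsilon .
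\]
It is convex and narrowly compact. Consider the map
\[
E\mapsto\frac{\cG(E,E)+(a-\eta)E+F}{a+2\nu k^2}.
\]
By \eqref{eq:ang}, the numerator is a nonnegative measure of mass $a\int E+\varepsilon$, so the map preserves $\mathcal K$. It is narrowly continuous, because the kernels in \eqref{eq:ang} are bounded and continuous in $(p,q)\in[1,\infty)^2$ for bounded continuous $\varphi$. The Schauder--Tychonoff theorem gives a measure with $\Gamma E=\cG(E,E)+F$.

The right-hand side is an $L^1$ function, so it remains to show that $\Gamma$ does not vanish on the support of $E$. For $k$ in a bounded set, the kernel of $\eta$ vanishes unless $|p-q|$ is bounded. By \eqref{eq:D}, it vanishes on degenerate triangles and is Lipschitz in $k$, uniformly in $p,q\ge1$ for fixed $\nu$. Hence $\Gamma$ is locally Lipschitz. Let $k_0$ be in the support of $E$. Almost equilateral triads show that $\cG(E,E)$ is bounded away from zero near $k_0$. If $\Gamma(k_0)=0$, then $E$ would dominate a multiple of $|k-k_0|^{-1}\mathrm dk$ near $k_0$, which is impossible for a finite measure.

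\textbf{Errors.} On the order interval $[0,E]\subset L^1$, the map
\[
\cN(\Delta)=\cG(E,E)-\cG(E-\Delta,E-\Delta)
\]
is Lipschitz and order preserving, and $0\le\cN(\Delta)\le\Gamma E$. Hence the Picard iteration for
\[
\Delta(t)=e^{-t\Gamma}\Delta_0+\int_0^te^{-(t-s)\Gamma}\cN(\Delta(s))\rd s
\]
stays in $[0,E]$ and is monotone in $\Delta_0$. It converges to the unique solution, since $\Gamma$ is bounded below. The solution is $C^1$ with values in $L^1$ by dominated convergence, because $\Gamma E\in L^1$.
\end{proof}

\end{document}
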